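\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\begin{document}

\title[Coherence and hyperbolicity of arrangement groups]{Arrangement groups: coherence, derived subgroups and acylindrical hyperbolicity in the simplicial case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend to fundamental groups of complex hyperplane arrangement complements two results known for Artin groups. First, we determine all the coherent arrangement groups: they are those with free derived subgroup, and they occur exactly when at most one flat of codimension two lies in three or more hyperplanes. Second, we prove that the group of every irreducible simplicial arrangement of rank at least two is acylindrically hyperbolic modulo its center. For reflection arrangements this is due to Calvez and Wiest.
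\end{abstract}

\maketitle

\section{Introduction}

An arrangement is a finite set $\A$ of linear hyperplanes in $\C^n$, and its group $G_\A$ is the fundamental group of the complement of their union. The basic examples are the pure braid groups and, more generally, the pure Artin groups of spherical type, which come from finite reflection groups. A recurring problem in the subject is to decide which properties of $G_\A$ can be read from the intersection pattern of the hyperplanes, and which theorems about Artin groups survive when there is no reflection group. Here we consider coherence and acylindrical hyperbolicity.

A group is coherent if its finitely generated subgroups are finitely presented. The coherent right-angled Artin groups were found by Droms \cite{Droms}, and the coherent Artin groups by Gordon \cite{Gordon} and Wise \cite{Wise}. In both classes coherence is equivalent to freeness of the derived subgroup, by work of Droms, B. Servatius and H. Servatius \cite{DSS} and of Lopez de Gamiz Zearra and Mart\'inez-P\'erez \cite{LM}, respectively. Recently, Fisher, Linton and S\'anchez-Peralta \cite{FLS} characterized coherence for virtually RFRS groups of dimension two. Our first result gives the classification for all arrangements, without any hypothesis of asphericity or dimension. We call an intersection of hyperplanes of $\A$ a \emph{multiple flat} if it has codimension two and lies in at least three of them.

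\begin{theorem*}[Theorem \ref{thm:coherent}]
The group $G_\A$ is coherent if and only if its derived subgroup is free, if and only if $\A$ has at most one multiple flat.
\end{theorem*}

When these conditions fail, we find a finitely generated subgroup with infinite second Betti number. It follows that no term of the lower central series of $G_\A$ is free.

In the last section we consider acylindrical hyperbolicity. Calvez and Wiest \cite{CW} proved that irreducible Artin groups of spherical type and rank at least two have this property modulo their centers. The natural setting for these groups, introduced by Deligne \cite{Deligne}, is that of simplicial arrangements, i.e.\ real arrangements whose chambers are simplicial cones. This class is much larger than the class of reflection arrangements, and it has not been classified. We decide acylindrical hyperbolicity for all of it.

\begin{theorem*}[Theorem \ref{thm:AH}]
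Let $\A$ be a simplicial arrangement. Then $G_\A/Z(G_\A)$ is acylindrically hyperbolic if and only if exactly one irreducible factor of $\A$ has rank at least two.
\end{theorem*}

As in \cite{CW}, we look for an element whose left and right normal forms agree and contain both an atom and the complement of an atom. In \cite{CW} this element is built inside the Artin monoid, with the help of the Coxeter group (see also \cite{GT}). A general simplicial arrangement has no symmetry, and its Coxeter graph varies from chamber to chamber. The main new step, Proposition \ref{prop:cycle}, is a geometric construction of the element that works uniformly in this situation. It applies, for instance, to restrictions of reflection arrangements, which are usually not reflection arrangements.

\begin{corollary*}[Corollary \ref{cor:restriction}]
Let $\mathcal B$ be the restriction of an irreducible simplicial arrangement to a flat of dimension at least two. Then $G_{\mathcal B}/Z(G_{\mathcal B})$ is acylindrically hyperbolic, and its reduced $C^*$-algebra is simple.
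\end{corollary*}

We do not characterize acylindrical hyperbolicity for arbitrary arrangements. Example \ref{ex:aspherical} shows that the second theorem is false if simplicial is weakened to aspherical.

\section{Preliminaries}

\subsection{Arrangement groups}

We write $M_\A$ for the complement of $\A$, so that $G_\A=\pi_1(M_\A)$. A \emph{flat} is an intersection of hyperplanes of $\A$, and the \emph{rank} of $\A$ is the dimension of the span of its defining linear forms. Affine arrangements reduce to linear ones by coning. This multiplies the group by $\Z$, which affects neither coherence nor the derived subgroup. A general reference is \cite{OT}.

\begin{definition}
A non-empty arrangement is \emph{irreducible} if it has no partition into two non-empty subsets whose defining forms span subspaces with zero intersection.
\end{definition}

Every arrangement is uniquely a product of irreducible \emph{factors}, and its group is the direct product of their groups. We will need three classical results on fundamental groups.

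\begin{theorem}\cite{HammLe}\label{thm:Zariski}
If $n\geq2$ and $\Pi\subseteq\C^n$ is a generic affine plane, then $\pi_1(M_\A\cap\Pi)\to G_\A$ is an isomorphism.
\end{theorem}

\begin{theorem}\cite{OS}\label{thm:OS}
If two curves $C_1,C_2\subset\C^2$ of degrees $d_1,d_2$ meet in exactly $d_1d_2$ points, then
\[\pi_1(\C^2\setminus(C_1\cup C_2))\cong\pi_1(\C^2\setminus C_1)\times\pi_1(\C^2\setminus C_2).\]
\end{theorem}

\begin{theorem}\cite[Lemma 1.5]{Nori}\label{thm:Nori}
Let $f\colon M\to B$ be a morphism of smooth connected complex varieties. Assume that its general fiber $F$ is connected and that $f$ is smooth at some point of every fiber. Then $\pi_1(F)\to\pi_1(M)\to\pi_1(B)\to1$ is exact.
\end{theorem}

\subsection{Simplicial arrangements}\label{subsec:simplicial}

An arrangement $\A$ in $\R^n$ is \emph{simplicial} if each chamber is the open cone on a basis of $\R^n$. Its group is by definition the group of its complexification. The \emph{walls} of a chamber are the $n$ hyperplanes spanned by its facets. For chambers $C,D$, let $\Sep(C,D)$ be the set of hyperplanes separating them, and let $W(C,D)$ be the set of walls of $C$ in $\Sep(C,D)$. This last set is empty only if $D=C$, and it has $n$ elements only if $D=-C$.

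The restriction of $\A$ to a flat is simplicial, because its chambers are faces of chambers of $\A$. If $\sigma$ is a face, let $\A_\sigma$ be the set of hyperplanes containing $\sigma$. The chambers of $\A_\sigma$ correspond bijectively to the chambers of $\A$ having $\sigma$ as a face, and $\A_\sigma$ is simplicial in the quotient of $\R^n$ by the span of $\sigma$.

Deligne's groupoid has the chambers as objects. It is generated by arrows $C\to D$ for adjacent chambers $C,D$, subject to identifying minimal galleries with the same ends. Write $u(C,D)$ for the class of the minimal galleries from $C$ to $D$, and call a morphism \emph{positive} if it is a product of arrows. Fix a base chamber and let $L$ be the set of morphisms starting there. For $x,y\in L$, denote by $c(x)$ the final chamber of $x$, put $\Phi x=x\,u(c(x),-c(x))$, and write $x\leq y$ if $x^{-1}y$ is positive. The following statement expresses the Garside structure of the groupoid (see \cite{Garside} for the general theory).

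\begin{theorem}\cite{Deligne}\label{thm:Deligne}
Let $\A$ be a simplicial arrangement.
\begin{itemize}
\item[(i)] The poset $L$ is a lattice and $\Phi$ is an automorphism of it with $x<\Phi x$ for all $x$. For all $x,y\in L$ there is $k$ with $y\leq\Phi^kx$.
\item[(ii)] The interval $[x,\Phi x]$ consists of the elements $x\,u(c(x),D)$, where $D$ is a chamber. These are ordered by inclusion of the sets $\Sep(c(x),D)$.
\item[(iii)] The group $G_\A$ acts freely on $L$ by automorphisms commuting with $\Phi$, and its orbits are the fibers of $c$. The class $z$ of a loop $t\mapsto e^{2\pi it}v$ acts as $\Phi^2$.
\item[(iv)] The space $M_\A$ is aspherical.
\end{itemize}
\end{theorem}

Since $M_\A$ is the product of $\C^*$ and its projectivization, we have $G_\A\cong\langle z\rangle\times\overline G_\A$ with $\overline G_\A=G_\A/\langle z\rangle$. By (iv), both groups are torsion-free.

\subsection{Acylindrical hyperbolicity}

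A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a Gromov hyperbolic space. Such a group has finite center and is not a direct product of two infinite groups \cite[Corollary 7.3]{Osin}.

A geodesic line in a graph is \emph{strongly contracting} if the closest point projections of the balls disjoint from it have uniformly bounded diameter. In a proper action every element with an axis satisfies the WPD condition, so \cite[Theorem H]{BBF} and \cite[Theorem 1.2]{Osin} give the following criterion.

\begin{theorem}\label{thm:criterion}
Let a group act properly on a connected locally finite graph, and suppose that some element acts as a non-trivial translation on a strongly contracting geodesic line. Then the group is virtually cyclic or acylindrically hyperbolic.
\end{theorem}

\section{Coherent arrangement groups}

In this section $\A$ is an arbitrary complex arrangement. We prove the following more detailed form of our first theorem, in which the trivial group counts as free.

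\begin{theorem}\label{thm:coherent}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $G_\A$ is coherent;
\item[(ii)] $[G_\A,G_\A]$ is free;
\item[(iii)] $G_\A$ has a free normal subgroup with virtually polycyclic quotient;
\item[(iv)] $H_2(K;\Q)$ has finite dimension for every finitely generated $K\leq G_\A$;
\item[(v)] $\A$ has at most one multiple flat;
\item[(vi)] $G_\A$ is the direct product of a free group and a free abelian group.
\end{itemize}
\end{theorem}

We begin with the arrangements satisfying (v). The next lemma is a special case of a theorem of Fan \cite{Fan}.

\begin{lemma}\label{lem:product}
If $\A$ has at most one multiple flat, then $G_\A$ is the direct product of a free group and a free abelian group.
\end{lemma}

\begin{proof}
We may assume that $\A$ is non-empty and $n\geq2$. By Theorem \ref{thm:Zariski}, we can replace $\A$ by an arrangement of pairwise non-parallel lines in $\C^2$ with at most one point of multiplicity greater than two. Start with the $m$ lines through this point, or with a single line ($m=1$) if there is no such point. Their complement has group $F_{m-1}\times\Z$. Add the other lines one at a time. Each meets the previous lines in distinct points, so by Theorem \ref{thm:OS} it contributes a direct factor $\Z$.
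\end{proof}

For the converse we use a group-theoretic criterion. Amalgamating two finitely generated kernels along an infinitely generated subgroup is an idea of Bowditch and Mess \cite{BM}. The perturbation of characters below is the one used by Friedl and Vidussi \cite{FV} and by Kropholler and Walsh \cite{KW}.

\begin{lemma}\label{lem:two}
Let $G$ be a group with epimorphisms $\eta\colon G\to F$ and $\rho\colon G\to E$ onto non-abelian free groups. Suppose that $N=\ker\eta$ is finitely generated and that $\rho(N)=E$. Then $G$ has a finitely generated subgroup $K$ with $\dim H_2(K;\Q)=\infty$.
\end{lemma}

\begin{proof}
Take $a,b\in G$ whose images freely generate a subgroup of $F$. Put $G_a=N\rtimes\langle a\rangle$ and $G_b=N\rtimes\langle b\rangle$, so that
\[G_0=\langle N,a,b\rangle=G_a\ast_NG_b.\]
Let $\tau\colon G_0\to\Z$ vanish on $N$ and send $a$ and $b$ to $1$. Choose an epimorphism $\varepsilon\colon E\to\Z$, and define $\psi=\varepsilon\rho+k\tau$ on $G_0$.

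The restrictions of $\tau$ to $G_a$ and $G_b$ have finitely generated kernel. Among the non-zero integral characters of a finitely generated group, this is an open condition on the ray spanned by the character \cite{BNS}. Hence, for large $k$, the groups $K_a=G_a\cap\ker\psi$ and $K_b=G_b\cap\ker\psi$ are finitely generated.

As $\psi(N)=\Z$, the group $K=\ker\psi$ is transitive on the edges of the Bass--Serre tree of $G_0$. Therefore
\[K=K_a\ast_{K_0}K_b,\qquad K_0=N\cap\ker(\varepsilon\rho),\]
and $K$ is finitely generated. The group $K_0$ maps onto $\ker\varepsilon$, which is free of infinite rank, so $H_1(K_0;\Q)$ has infinite dimension. The result follows from the exact sequence
\[H_2(K;\Q)\to H_1(K_0;\Q)\to H_1(K_a;\Q)\oplus H_1(K_b;\Q).\qedhere\]
\end{proof}

The two epimorphisms will come from multiple flats. The hyperplanes of $\C^n$ containing a flat $X$ of codimension two form a projective line. Let $B_X$ be this line with the members of $\A$ removed, and let $f_X\colon M_\A\to B_X$ send a point to the hyperplane that it spans with $X$. If $X$ is multiple, then $\pi_1(B_X)$ is a non-abelian free group.

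\begin{proposition}\label{prop:pencils}
Let $X$ be a multiple flat. Then $(f_X)_*\colon G_\A\to\pi_1(B_X)$ is surjective and its kernel $N$ is finitely generated. If $Y\neq X$ is another multiple flat, then $(f_Y)_*(N)=\pi_1(B_Y)$.
\end{proposition}

\begin{proof}
The map $f_X$ is a submersion. Its fiber over $H\in B_X$ is $M_\A\cap H$, which is non-empty and connected because $H\notin\A$. By Theorem \ref{thm:Nori}, $(f_X)_*$ is onto and $N$ is the image of $\pi_1(M_\A\cap H)$ for a general $H$. In particular, $N$ is finitely generated.

At most one hyperplane contains both $X$ and $Y$, so we may assume that $Y\not\subseteq H$. Then $Y\cap H$ has codimension two in $H$. A generic affine line $\lambda\subseteq H$ meets $M_\A$ and spans a plane complementary to $Y$. Thus $f_Y$ embeds $\lambda\cap M_\A$ in $B_Y$ with finite complement, and such an embedding is surjective on fundamental groups.
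\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coherent}]
Lemma \ref{lem:product} gives (v)$\Rightarrow$(vi), and Lemma \ref{lem:two} with Proposition \ref{prop:pencils} gives (iv)$\Rightarrow$(v). The implications (vi)$\Rightarrow$(ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv) are immediate. Under (vi), each finitely generated subgroup is an extension of a finitely generated free group by a finitely generated abelian group, so (i) holds.

It remains to prove (iii)$\Rightarrow$(iv). A finitely generated subgroup $K$ has a free normal subgroup $R$ with $P=K/R$ virtually polycyclic. Since $P$ is finitely presented, $H_1(R;\Q)$ is a finitely generated $\Q P$-module. The ring $\Q P$ is Noetherian \cite{Hall}, so $H_2(P;\Q)$ and $H_1(P;H_1(R;\Q))$ have finite dimension. As $H_2(R;\Q)=0$, the Lyndon--Hochschild--Serre spectral sequence shows that $H_2(K;\Q)$ has finite dimension too.
\end{proof}

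\begin{corollary}
Let $A$ be an Artin group of spherical type and $P$ its pure subgroup. Then $[A,A]$ is free if and only if $[P,P]$ is free.
\end{corollary}

\begin{proof}
The group $P$ is an arrangement group of finite index in $A$, so one is coherent exactly when the other is. An Artin group is coherent if and only if its derived subgroup is free \cite{LM}, and Theorem \ref{thm:coherent} says the same about $P$.
\end{proof}

\section{Simplicial arrangements and contracting elements}

From now on $\A$ is a simplicial arrangement in $\R^n$. We first construct a periodic sequence of chambers, and then show that it lifts to a strongly contracting axis.

Let $D$ be a chamber, spanned by a basis $\omega_1,\dots,\omega_n$, and let $\alpha_1,\dots,\alpha_n$ be the dual basis. Its walls are the hyperplanes $H_s=\ker\alpha_s$. Every $H\in\A$ is the kernel of a form $\beta$ with $\beta(\omega_s)\geq0$ for all $s$, and the \emph{support} of $H$ is the set of $s$ with $\beta(\omega_s)>0$. For $K\subseteq\{1,\dots,n\}$, let $\A_K$ be the set of hyperplanes with support in $K$. This is $\A_\sigma$ for the face $\sigma$ spanned by the $\omega_s$ with $s\notin K$.

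\begin{definition}
The graph $\Gamma_D$ has vertices $1,\dots,n$, and $s,t$ are joined if some hyperplane has support $\{s,t\}$. A set of vertices is \emph{connected} if the subgraph that it induces is connected.
\end{definition}

This is the unlabeled Coxeter graph of $D$. Its relation to irreducibility is known \cite{CM}, but we include the argument.

\begin{lemma}\label{lem:support}
\begin{itemize}
\item[(i)] The support of every hyperplane is connected.
\item[(ii)] If $K$ is connected and $s,u\in K$, then the support of some hyperplane of $\A_K$ contains both $s$ and $u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise, take $H$ whose support $K$ is disconnected and as small as possible. Write $K=K_1\sqcup K_2$, with both parts non-empty and no edges between them. Any support properly contained in $K$ lies in $K_1$ or in $K_2$. Since $|K|\geq3$, we may choose distinct $a,a'\in K_1$ and $b\in K_2$.

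Restrict $\A_K$ to the span of $\omega_a,\omega_{a'},\omega_b$, obtaining a simplicial arrangement of rank three. A plane of it containing $\omega_{a'}$ comes from a support that misses $a'$. Such a support does not contain both $a$ and $b$, so the plane is the trace of $H_a$ or of $H_b$. Likewise, the only planes containing $\omega_a$ are the traces of $H_{a'}$ and $H_b$. Hence the chamber adjacent to $\cone(\omega_a,\omega_{a'},\omega_b)$ across $H_b$ has walls $H_a,H_{a'},H_b$, and it is spanned by $\omega_a,\omega_{a'},-\omega_b$. This is impossible, because $H$ strictly separates $\omega_a$ from $-\omega_b$.

(ii) By induction along a path in $K$, it suffices to treat distinct $s,r,u\in K$ such that $\{s,r\}$ and $\{r,u\}$ each lie in the support of a hyperplane of $\A_K$. Suppose that $\{s,u\}$ does not. Restrict $\A_K$ to the span of $\omega_s,\omega_r,\omega_u$ and intersect with the affine plane $\alpha_r=1$. Every resulting line has the form $\alpha_s=\text{const}$ or $\alpha_u=\text{const}$, and there are at least two of each kind. They bound a rectangle, contradicting that the restriction is simplicial.
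\end{proof}

The walls at the two ends of an edge of $\Gamma_D$ lie in a common irreducible factor. Together with (i), this shows that the irreducible factors of $\A_K$ are the $\A_{K'}$, where $K'$ runs over the components of $K$. In particular, if $\A$ is irreducible, then $\Gamma_D$ is connected for every $D$.

The graph depends on the chamber, so we need a notion that depends only on a face. Let $\sigma$ be a face, $\omega$ one of its rays, and $\sigma_0$ the face spanned by its other rays. We say that an irreducible factor $\mathcal C$ of $\A_\sigma$ is \emph{linked} to $\omega$ if the factor of $\A_{\sigma_0}$ containing $\mathcal C$ includes a hyperplane that does not contain $\omega$. We call $\sigma$ \emph{branching} if some factor of $\A_\sigma$ is linked to two different rays of $\sigma$.

These conditions can be read in any chamber $D$ having $\sigma$ as a face. Write $\sigma=\cone(\omega_u:u\in J)$ and let $I$ be the complement of $J$. By the description of the factors above, the factor given by a component $I_0$ of $I$ is linked to $\omega_u$ exactly when $I_0$ is adjacent to $u$ in $\Gamma_D$.

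\begin{lemma}\label{lem:step}
Let $\A$ be irreducible, let $D$ be a chamber, and let $\{1,\dots,n\}=I\sqcup J$ with $I\neq\varnothing$ and $|J|\geq2$. Put $\sigma=\cone(\omega_u:u\in J)$. There is a chamber $E$ with a face $\sigma'$ such that
\begin{itemize}
\item[(i)] $W(D,E)=\{H_s:s\in I\}$;
\item[(ii)] $W(E,D)$ includes all the walls of $E$ that contain $\sigma'$;
\item[(iii)] if $\sigma$ is branching, then $\dim\sigma'=|J|-1$, and otherwise $\dim\sigma'=|J|$ and $\sigma'$ is branching.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D^*$ be the chamber with face $\sigma$ such that $\Sep(D,D^*)=\A_I$. Modulo the span of $\sigma$ it equals $-D$, and the walls $H_u$ with $u\in J$ do not separate it from $D$. So it is spanned by the $\omega_u$ with $u\in J$ and by vectors
\[\omega_s^*=-\omega_s+\sum_{u\in J}c_{su}\,\omega_u\quad(s\in I),\qquad c_{su}\geq0.\]
We index the vertices of $\Gamma_{D^*}$ accordingly. For $s\in I$, the wall of $D^*$ opposite to $\omega_s^*$ is $H_s$.

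We claim that $c_{su}>0$ whenever the factor of $\A_\sigma$ containing $H_s$ is linked to $\omega_u$. By Lemma \ref{lem:support}(ii) for $D$, there is a hyperplane $\ker\beta\in\A_{I\cup\{u\}}$ with $\beta(\omega_s),\beta(\omega_u)>0$. It does not separate $D$ from $D^*$, so
\[0\leq\beta(\omega_s^*)=-\beta(\omega_s)+c_{su}\beta(\omega_u),\]
which proves the claim.

We now choose a face $\sigma'$ of $D^*$. If $\sigma$ is branching, the claim gives $s\in I$ and distinct $u,t\in J$ with $c_{su},c_{st}>0$. In this case, let $\sigma'$ be spanned by $\omega_s^*$ and the $\omega_r$ with $r\in J\setminus\{u,t\}$.

Suppose instead that $\sigma$ is not branching. As $\Gamma_{D^*}$ is connected, it has an edge between some $s\in I$ and some $u\in J$, and $c_{su}>0$ by the claim. Take a shortest path in $\Gamma_{D^*}$ from $u$ to $J\setminus\{u\}$, ending at $t$. Its interior vertices would lie in a component of $I$ adjacent to both $u$ and $t$, so there are none. Thus $u$ is adjacent to both $s$ and $t$ in $\Gamma_{D^*}$. Let $\sigma'$ be spanned by $\omega_s^*$ and the $\omega_r$ with $r\in J\setminus\{u\}$. Reading the definition in $D^*$, we see that $\sigma'$ is branching.

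In both cases (iii) holds, and every $\alpha_r$ with $r\in J$ is positive on the relative interior of $\sigma'$. Let $E$ be the chamber with face $\sigma'$ that is separated from $D$ by all the hyperplanes containing $\sigma'$. Then (ii) holds, and no $H_r$ with $r\in J$ separates $D$ from $E$. For $r\in I$ we have $\alpha_r\leq0$ on $\sigma'$. Either $\alpha_r$ is negative on the relative interior of $\sigma'$, or $H_r$ contains $\sigma'$. Either way $H_r$ separates $D$ from $E$, and (i) follows.
\end{proof}

\begin{definition}
A sequence of chambers $(C_i)$ is \emph{balanced} if $C_{i+1}\neq\pm C_i$ and $W(C_i,C_{i-1})=W(C_i,C_{i+1})$ whenever these chambers are defined.
\end{definition}

\begin{proposition}\label{prop:cycle}
Let $\A$ be irreducible and $n\geq2$. There is a periodic balanced sequence $(C_i)_{i\in\Z}$ such that $|\Sep(C_{j-1},C_j)|=1$ for some $j$ and $|\Sep(C_{l-1},C_l)|=|\A|-1$ for some $l$.
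\end{proposition}

\begin{proof}
Start with adjacent chambers $C_0,C_1$. Suppose that $C_0,\dots,C_m$ is balanced and put $k=|W(C_m,C_{m-1})|$, so that $1\leq k\leq n-1$.

If $k\leq n-2$, apply Lemma \ref{lem:step} to $D=C_m$, with $I$ indexing $W(C_m,C_{m-1})$, and set $C_{m+1}=E$. By (i), the extended sequence is balanced. By (ii) and (iii), either $|W(C_{m+1},C_m)|>k$, or $W(C_{m+1},C_m)$ consists exactly of the $k$ walls containing a branching face. In the second case, one more application of the lemma increases $k$. So we eventually reach $k=n-1$.

At that point, let $H$ be the only wall of $C_m$ outside $W(C_m,C_{m-1})$. Let $C'$ be the chamber adjacent to $C_m$ across $H$, and put $C_{m+1}=-C'$. Then $\Sep(C_m,C_{m+1})=\A\setminus\{H\}$, and the sequence is still balanced. Finally, repeat the closed sequence
\[C_0,C_1,\dots,C_m,C_{m+1},C_m,\dots,C_1,C_0\]
periodically. The condition of being balanced is symmetric under reversal, and it holds trivially at the turning points.
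\end{proof}

We next introduce the graph on which $\overline G_\A$ acts, which is the one used by Bestvina \cite{Bestvina} for Artin groups. For $x,y\in L$, set
\[\ell(x,y)=\min\{k\in\Z:y\leq\Phi^kx\}.\]
This is well defined by Theorem \ref{thm:Deligne}(i). It satisfies the triangle inequality, as well as $\ell(x,x)=0$ and $\ell(x,\Phi y)=\ell(x,y)+1=\ell(\Phi^{-1}x,y)$. Observe that $\ell(y,x)=0$ means that $x\leq y$ and $\Phi x\not\leq y$.

Let $\mathcal X$ be the graph whose vertices are the $\Phi$-orbits in $L$, with an edge between the orbits of $x$ and $y$ when $x<y<\Phi x$. It is locally finite. Since $c(\Phi x)=-c(x)$, Theorem \ref{thm:Deligne}(iii) shows that $\overline G_\A$ acts freely on its vertices, and hence properly.

A sequence $x_0,\dots,x_k$ in $L$ is \emph{normal} if $x_i<x_{i+1}<\Phi x_i$ for $0\leq i<k$ and $x_{i+1}\wedge\Phi x_{i-1}=x_i$ for $0<i<k$. We recall the standard properties of these sequences.

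\begin{lemma}\label{lem:normal}
\begin{itemize}
\item[(i)] If $x_0,\dots,x_k$ is normal, then $\ell(x_0,x_k)=k$ and $\ell(x_k,x_0)=0$, and the sequence projects to a geodesic of $\mathcal X$.
\item[(ii)] If $\ell(y,x)=0$ and $\ell(x,y)=k$, then $x_i=y\wedge\Phi^ix$, for $0\leq i\leq k$, is a normal sequence from $x$ to $y$. In particular, $\mathcal X$ is connected.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Assume $k\geq1$. Descending induction on $i$ gives $x_k\wedge\Phi x_{i-1}=x_i$, since
\[x_k\wedge\Phi x_{i-1}=x_k\wedge\Phi x_i\wedge\Phi x_{i-1}=x_{i+1}\wedge\Phi x_{i-1}.\]
Ascending induction then gives $x_k\wedge\Phi^ix_0=x_i$. Taking $i=k$, $i=k-1$ and $i=1$ yields the two values of $\ell$. The function $\ell(x,y)+\ell(y,x)$ is defined on $\Phi$-orbits, satisfies the triangle inequality and equals $1$ on edges. So it bounds the distance in $\mathcal X$ from below, and the path is geodesic.

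(ii) We have $x_0=x$, $x_k=y$ and $x_{i+1}=y\wedge\Phi x_i$. Hence $x_i\leq x_{i+1}\leq\Phi x_i$ and $x_{i+1}\wedge\Phi x_{i-1}=x_i$. If $x_{i+1}=x_i$, the sequence is constant from $i$ on, so $x_i=y$ and $i\geq k$. If $x_{i+1}=\Phi x_i$, then $\Phi x\leq y$, which is excluded.
\end{proof}

Assume now that $\A$ is irreducible and $n\geq2$. Take $(C_i)$ as in Proposition \ref{prop:cycle}, with period $p$. Choose $v_0\in L$ with $c(v_0)=C_0$, and define $(v_i)_{i\in\Z}$ by $v_{i+1}=v_i\,u(C_i,C_{i+1})$. Then $v_i<v_{i+1}<\Phi v_i$, and we claim that
\begin{equation}\label{eq:binormal}
v_{i+1}\wedge\Phi v_{i-1}=v_i=v_{i-1}\vee\Phi^{-1}v_{i+1}.
\end{equation}

Indeed, $v_{i+1}$ and $\Phi v_{i-1}$ lie in $[v_i,\Phi v_i]$, where they correspond to the chambers $C_{i+1}$ and $-C_{i-1}$. If their meet were not $v_i$, some wall of $C_i$ would separate it from both chambers. This wall would belong to $W(C_i,C_{i+1})$ but not to $W(C_i,C_{i-1})$. Similarly, $v_{i-1}$ and $\Phi^{-1}v_{i+1}$ lie in $[\Phi^{-1}v_i,v_i]$ and correspond to $C_{i-1}$ and $-C_{i+1}$. If their join were not $v_i$, some wall would belong to $W(C_i,C_{i-1})$ but not to $W(C_i,C_{i+1})$. Both possibilities are excluded because the sequence is balanced.

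By Lemma \ref{lem:normal}, $(v_i)$ projects to a geodesic line $\mathcal L$ of $\mathcal X$. We call an index $j$ \emph{short} if no element lies strictly between $v_{j-1}$ and $v_j$. We call $l$ \emph{long} if no element lies strictly between $v_l$ and $\Phi v_{l-1}$. By Proposition \ref{prop:cycle} and Theorem \ref{thm:Deligne}(ii), any $p$ consecutive indices include a short one and a long one.

\begin{lemma}\label{lem:projection}
For each $w\in L$ there is an integer $\pi(w)$ such that
\[\ell(w,v_i)-\ell(w,v_{i-1})=\begin{cases}0&\text{if }i\leq\pi(w),\\1&\text{if }i>\pi(w).\end{cases}\]
It depends only on the $\Phi$-orbit of $w$, and $\pi(v_i)=i$.
\end{lemma}

\begin{proof}
Each difference is $0$ or $1$, as $v_{i-1}\leq v_i\leq\Phi v_{i-1}$. Suppose that a $1$ is followed by a $0$, say $\ell(w,v_{i-1})=k-1$ and $\ell(w,v_i)=\ell(w,v_{i+1})=k$. Then $v_{i-1}$ and $\Phi^{-1}v_{i+1}$ both lie below $\Phi^{k-1}w$. By \eqref{eq:binormal} so does $v_i$, a contradiction.

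Both values occur, because
\[\ell(w,v_i)\geq\ell(v_0,v_i)-\ell(v_0,w)=\max\{i,0\}-\ell(v_0,w).\]
Replacing $w$ by $\Phi w$ does not change the differences, and $\pi(v_i)=i$ by Lemma \ref{lem:normal}(i).
\end{proof}

The next statement is our version of the contraction argument of Calvez and Wiest \cite{CW}.

\begin{proposition}\label{prop:contracting}
If $\pi(w')\geq\pi(w)+2p$, then some geodesic of $\mathcal X$ from $w$ to $w'$ contains an edge of $\mathcal L$. Consequently, $\mathcal L$ is strongly contracting.
\end{proposition}

\begin{proof}
Choose a short $j$ and a long $l$ with
\[\pi(w)<j\leq\pi(w)+p,\qquad\pi(w')-p<l\leq\pi(w').\]
Then $j<l$. Replace $w$ and $w'$ within their $\Phi$-orbits so that $\ell(v_j,w)=0$ and $\ell(w',v_{l-1})=0$.

Put $k=\ell(w,v_j)$. We have $w\neq v_j$ because $\pi(w)<j$, so $k\geq1$. The normal sequence from $w$ to $v_j$ given by Lemma \ref{lem:normal}(ii) has penultimate term $v_j\wedge\Phi^{k-1}w<v_j$. Since $\ell(w,v_{j-1})=k-1$, this term is at least $v_{j-1}$. As $j$ is short, it equals $v_{j-1}$.

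Next, $\ell(w',v_l)=\ell(w',v_{l-1})=0$, so $v_l\leq w'$. The normal sequence from $v_{l-1}$ to $w'$ has second term $w'\wedge\Phi v_{l-1}$. This term is at least $v_l$ and strictly less than $\Phi v_{l-1}$. As $l$ is long, it equals $v_l$.

Normality is a condition on three consecutive terms. Hence these two sequences and $(v_i)$ fit together into a normal sequence
\[w,\dots,v_{j-1},v_j,\dots,v_{l-1},v_l,\dots,w',\]
which projects to the required geodesic.

For the last assertion, let $v_i$ be a vertex of $\mathcal L$ closest to $w$. No geodesic from $w$ to $v_i$ contains an edge of $\mathcal L$, so $|i-\pi(w)|<2p$. If $w'$ lies in a ball centered at $w$ and disjoint from $\mathcal L$, then no geodesic between $w$ and $w'$ meets $\mathcal L$, so $|\pi(w')-\pi(w)|<2p$. Thus the closest point projection of the ball has diameter at most $8p$.
\end{proof}

We can now prove the main result of the section.

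\begin{theorem}\label{thm:AH}
Let $\A$ be a simplicial arrangement. Then $G_\A/Z(G_\A)$ is acylindrically hyperbolic if and only if exactly one irreducible factor of $\A$ has rank at least two.
\end{theorem}

\begin{proof}
Suppose first that $\A$ is irreducible and $n\geq2$. Since $c(v_p)=c(v_0)$, there is $g\in G_\A$ with $gv_0=v_p$, and then $gv_i=v_{i+p}$ for all $i$. So $\overline G_\A$ acts properly on $\mathcal X$ and contains a non-trivial translation of the strongly contracting line $\mathcal L$.

An edge of any graph $\Gamma_D$ gives a multiple flat. By Proposition \ref{prop:pencils}, $G_\A$ maps onto a non-abelian free group, and this map kills the central element $z$. Hence $\overline G_\A$ is not virtually cyclic, and it is acylindrically hyperbolic by Theorem \ref{thm:criterion}. Its center is finite and torsion-free, so $Z(G_\A)=\langle z\rangle$.

In general, the irreducible factors of $\A$ are simplicial, and those of rank one have group $\Z$. Therefore $G_\A/Z(G_\A)$ is the direct product of the groups $\overline G_{\A'}$, where $\A'$ runs over the factors of rank at least two. This product is trivial if there are no such factors, and it is a product of two infinite groups if there are several.
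\end{proof}

\begin{corollary}\label{cor:restriction}
Let $\mathcal B$ be the restriction of an irreducible simplicial arrangement to a flat of dimension at least two. Then $G_{\mathcal B}/Z(G_{\mathcal B})$ is acylindrically hyperbolic, and its reduced $C^*$-algebra is simple.
\end{corollary}

\begin{proof}
The flat is spanned by a face of some chamber $D$, and this face is a chamber of the simplicial arrangement $\mathcal B$. By Lemma \ref{lem:support}(ii), any two of its rays lie in the support of a common hyperplane. By Lemma \ref{lem:support}(i) applied to $\mathcal B$, the graph of this chamber is connected, so $\mathcal B$ is irreducible and Theorem \ref{thm:AH} applies. The central quotient is torsion-free, and an acylindrically hyperbolic group without non-trivial finite normal subgroups has simple reduced $C^*$-algebra \cite[Theorem 2.35]{DGO}.
\end{proof}

\begin{example}\label{ex:aspherical}
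The arrangement defined by $x_1x_2x_3(x_1-x_2)(x_1-x_3)=0$ is irreducible. The coordinates $(x_1,x_2/x_1,x_3/x_1)$ identify its complement with $\C^*\times(\C\setminus\{0,1\})^2$, which is aspherical. Its group modulo the center is $F_2\times F_2$, so it is not acylindrically hyperbolic.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bestvina} M. Bestvina, \emph{Non-positively curved aspects of Artin groups of finite type}, Geom. Topol. 3 (1999), 269--302.

\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015), 1--64.

\bibitem{BNS} R. Bieri, W. D. Neumann and R. Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. 90 (1987), 451--477.

\bibitem{BM} B. H. Bowditch and G. Mess, \emph{A 4-dimensional Kleinian group}, Trans. Amer. Math. Soc. 344 (1994), 391--405.

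\bibitem{CW} M. Calvez and B. Wiest, \emph{Acylindrical hyperbolicity and Artin--Tits groups of spherical type}, Geom. Dedicata 191 (2017), 199--215.

\bibitem{CM} M. Cuntz and P. M\"ucksch, \emph{Supersolvable simplicial arrangements}, Adv. in Appl. Math. 107 (2019), 32--73.

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no. 1156.

\bibitem{Garside} P. Dehornoy, F. Digne, E. Godelle, D. Krammer and J. Michel, \emph{Foundations of Garside theory}, EMS Tracts in Mathematics 22, 2015.

\bibitem{Deligne} P. Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. 17 (1972), 273--302.

\bibitem{Droms} C. Droms, \emph{Graph groups, coherence, and three-manifolds}, J. Algebra 106 (1987), 484--489.

\bibitem{Fan} K.-M. Fan, \emph{Direct product of free groups as the fundamental group of the complement of a union of lines}, Michigan Math. J. 44 (1997), 283--291.

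\bibitem{FLS} S. P. Fisher, M. Linton and P. S\'anchez-Peralta, \emph{Coherent RFRS groups}, arXiv:2603.16763.

\bibitem{FV} S. Friedl and S. Vidussi, \emph{Virtual algebraic fibrations of K\"ahler groups}, Nagoya Math. J. 243 (2021), 42--60.

\bibitem{GT} V. Gebhardt and S. Tawn, \emph{On the penetration distance in Garside monoids}, J. Algebra 451 (2016), 544--576.

\bibitem{Gordon} C. McA. Gordon, \emph{Artin groups, 3-manifolds and coherence}, Bol. Soc. Mat. Mexicana (3) 10 (2004), 193--198.

\bibitem{Hall} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) 4 (1954), 419--436.

\bibitem{HammLe} H. A. Hamm and L\^e D. T., \emph{Un th\'eor\`eme de Zariski du type de Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973), 317--355.

\bibitem{KW} R. Kropholler and G. Walsh, \emph{Incoherence and fibering of many free-by-free groups}, Ann. Inst. Fourier 72 (2022), 2385--2397.

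\bibitem{LM} J. Lopez de Gamiz Zearra and C. Mart\'inez-P\'erez, \emph{Around subgroups of Artin groups: derived subgroups and acylindrical hyperbolicity in the even FC-case}, arXiv preprint, 2024.

\bibitem{Nori} M. V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983), 305--344.

\bibitem{OS} M. Oka and K. Sakamoto, \emph{Product theorem of the fundamental group of a reducible curve}, J. Math. Soc. Japan 30 (1978), 599--602.

\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss. 300, Springer, 1992.

\bibitem{Osin} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{DSS} H. Servatius, C. Droms and B. Servatius, \emph{Surface subgroups of graph groups}, Proc. Amer. Math. Soc. 106 (1989), 573--578.

\bibitem{Wise} D. T. Wise, \emph{The last incoherent Artin group}, Proc. Amer. Math. Soc. 141 (2013), 139--149.

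\end{thebibliography}

\end{document}
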